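\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\operatorname}
\newcommand{\pr}{\op{pr}}
\newcommand{\ord}{\op{ord}}
\newcommand{\Ind}{\op{Ind}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\Ysm}{Y^{\mathrm{sm}}}

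\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the extremal ray formulas]{A short proof of the extremal ray formulas for the embedded subgroup saturation cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kiers's description of the extremal rays on a regular face of the saturation cone of a pair of groups $G\subseteq\wh G$. This includes the construction of the type I rays, their formulas, the product decomposition of the face, and the induction map that produces the type II rays. The proof computes the order of an invariant section along a Schubert divisor as the degree of a line bundle on a torus-stable curve. The generalized Fulton conjecture, on which the earlier proofs depend, comes out as a corollary.
\end{abstract}

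\maketitle

\section{Introduction}

This paper gives a new proof of the main results of \cite{Kiers}. Let $G$ be a connected reductive subgroup of a connected semisimple complex group $\wh G$. Choose maximal tori $T\subseteq\wh T$ and Borel subgroups $B\subseteq \wh B$ containing them. For a pair of weights $\lambda=(\mu,\wh\mu)$, put
$$
m_G(\lambda)=\dim\left(V(\mu)\otimes V(\wh\mu)\right)^G
$$
if $\lambda$ is dominant, and $m_G(\lambda)=0$ otherwise. The \emph{saturation cone} $\mathcal{C}(G\hookrightarrow\wh G)$ is the semigroup of those $\lambda$ with $m_G(n\lambda)>0$ for some $n>0$. A subscript $\Q$ denotes the associated rational cone.

The inequalities of this cone were determined in \cite{BeS, Ress, RessRich}. Its extremal rays were described by Belkale \cite{Bel} for $SL_n\subset SL_n\times SL_n$, by Belkale and Kiers \cite{BKiers} for $G\subset G\times G$, and by Kiers \cite{Kiers} in general. We prove Theorems 1.5--1.8, Proposition 1.9 and Theorems 1.10--1.11 of \cite{Kiers} (in the arXiv numbering), under the hypotheses made there. The argument is shorter than those of \cite{BKiers,Kiers} for three reasons.
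\begin{enumerate}[label=(\Roman*)]
\item Those papers derive the rigidity of the type I divisors from a generalization of Fulton's conjecture. Here both statements, as well as the decomposition and induction theorems, follow in a few lines from one comparison of multiplicities, Theorem \ref{compare}.
\item One has to know which boundary divisors of the universal intersection are contracted. Previously this came from an analysis of filtered tangent spaces, based on \cite[Theorem 7.4]{BKR}. Here the exact order of the Jacobian along each boundary divisor is found by subtracting two torus weights.
\item The induction map was constructed from the Picard groups of several quotient stacks, using auxiliary parabolic subgroups, and was then identified with its formula. Here we work with the formula directly and need neither the stacks nor the auxiliary parabolics.
\end{enumerate}
The outside results used in the proofs are the standard facts listed in Section \ref{prelims}. We do not treat the separate membership test \cite[Theorem 1.3]{Kiers} for rays that lie on no regular face.

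As in \cite{Kiers}, the fundamental weights are to count as weights. We therefore pass to finite central covers and assume that $\wh G$ and $[G,G]$ are simply connected. The map $G\to\wh G$ may then have a finite kernel, which plays no role.

\subsection{Faces of $\mathcal{C}(G\hookrightarrow\wh G)$}

Let $\delta:\C^*\to T$ be a nontrivial one-parameter subgroup that is dominant for both $B$ and $\wh B$; this is the normalization of \cite[\S 1.2]{Kiers}. It determines standard parabolic subgroups $P$, $\wh P$, whose Levi subgroups $L$, $\wh L$ are the centralizers of $\delta$, and an embedding $\phi_\delta:G/P\to\wh G/\wh P$. Let $W^P$ be the set of minimal length representatives of $W/W_P$. For $w\in W^P$ set
$$
X_w=\overline{BwP}/P,\qquad \chi_w=\rho-2\rho_L+w^{-1}\rho,
$$
where $\rho$ and $\rho_L$ are the half-sums of positive roots of $G$ and $L$. The same notation is used for $\wh G$.

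Throughout, we fix $w\in W^P$ and $\wh w\in\wh W^{\wh P}$ such that $\phi_\delta^\odot[\wh X_{\wh w}]\odot_0[X_w]=[X_e]$ in the deformed cohomology of \cite{BK,RessRich}. By the definition of the deformation, this is the pair of conditions
\begin{align}
\phi_\delta^*[\wh X_{\wh w}]\cdot[X_w]&=[X_e]\quad\text{in }H^*(G/P),\label{one}\\
(\chi_w-\chi_1)(\dot\delta)+\chi_{\wh w}(\dot\delta)&=0.\label{levi}
\end{align}
These data define the face
$$
\cF=\{(\mu,\wh\mu)\in\mathcal{C}(G\hookrightarrow\wh G):\mu(w\dot\delta)+\wh\mu(\wh w\dot\delta)=0\}.
$$
The regular facets of \cite{Kiers} are the cases in which $\delta$ is admissible. We do not need admissibility.

Boldface letters denote the product objects: $\bG=G\times\wh G$, $\bB=B\times\wh B$, $\bP=P\times\wh P$, $\bw=(w,\wh w)$, $\bX_\bw=X_w\times\wh X_{\wh w}$, $\brho=(\rho,\wh\rho)$, and so on. The group $G$, and with it $\delta$, sits diagonally in $\bG$. A root of $\bG$ is a root of one of the two factors. We put $M=\bG/\bB$ and $\cL_\lambda=\bG\times_\bB\C_{-\lambda}$. The equation of $\cF$ now reads $\lambda(\bw\dot\delta)=0$.

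\subsection{Type I rays}

Let $\Gamma$ be the set of positive roots $\beta$ of $\bG$ such that $s_\beta\bw$ has length $\ell(\bw)-1$ and lies in $\bW^\bP$. Let $I\subseteq\Gamma$ be the subset of simple roots; for these the second condition follows from the first. Given $\alpha\in I$, write $\bu=(u,\wh u)=s_\alpha\bw$ and consider the $G$-stable locus
$$
D_\alpha=\{(gB,\wh g\wh B)\in M:\phi_\delta(gX_u)\cap\wh g\wh X_{\wh u}\ne\emptyset\}.
$$
These are the loci called $D(v)$ in \cite{Kiers}. The line bundle of a $G$-stable divisor is always linearized so that its canonical section is invariant.

\begin{theorem}[{\cite[Theorem 1.5]{Kiers}}]\label{divisors}
Let $\alpha\in I$.
\begin{enumerate}[label=(\alph*)]
\item $D_\alpha$ is a prime divisor of $M$. Define $\lambda_\alpha$ by $\mathcal{O}(D_\alpha)=\cL_{\lambda_\alpha}$.
\item $\dim H^0(M,\mathcal{O}(nD_\alpha))^G=1$ for all $n\ge0$.
\item $\Q_{\ge0}\lambda_\alpha$ is an extremal ray of $\mathcal{C}(G\hookrightarrow\wh G)_\Q$.
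\item $\lambda_\alpha\in\cF$.
\end{enumerate}
\end{theorem}

The next theorem determines $\lambda_\alpha$. In it, a character $\mu$ of $T$ is identified with $c_1^T(\C_{-\mu})\in H^2_T(pt)$.

\begin{theorem}[{\cite[Theorem 1.6]{Kiers}}]\label{formula}
Write $\lambda_\alpha=(\mu,\wh\mu)$.
\begin{enumerate}[label=(\alph*)]
\item Let $\eta$ be a simple root of $\bG$, and put $(u',\wh u')=s_\eta\bu$. If $s_\eta\bu$ lies in $\bW^\bP$ and has length $\ell(\bu)+1$, then
$$
\lambda_\alpha(\eta^\vee)=\int_{G/P}[X_{u'}]\cdot\phi_\delta^*[\wh X_{\wh u'}].
$$
Otherwise $\lambda_\alpha(\eta^\vee)=0$.
\item In $T$-equivariant cohomology,
$$
\mu+\wh\mu|_T=\int_{G/P}[X_u]^T\cdot\phi_\delta^*[\wh X_{\wh u}]^{\wh T}.
$$
\end{enumerate}
\end{theorem}

\subsection{Type II rays}

The type II rays are the extremal rays of $\cF_{2,\Q}$, where
$$
\cF_2=\{\lambda\in\cF:\lambda(\alpha^\vee)=0\text{ for all }\alpha\in I\}.
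$$

\begin{theorem}[{\cite[Theorem 1.7]{Kiers}}]\label{decomp}
Addition is an isomorphism of semigroups
$$
\prod_{\alpha\in I}\Z_{\ge0}\lambda_\alpha\times\cF_2\xrightarrow{\ \sim\ }\cF,
$$
and likewise for the rational cones.
\end{theorem}

Define a linear operator on weights by
$$
\pr(\lambda)=\lambda-\sum_{\alpha\in I}\lambda(\alpha^\vee)\lambda_\alpha.
$$
Define $m_L$ for the pair $L\subseteq\wh L$ in the same way as $m_G$. Let $L_\delta$ and $\wh L_\delta$ be the quotients of $L$ and $\wh L$ by the image of $\delta$. A weight for $L_\delta\times\wh L_\delta$ is a weight $\nu$ of $\bT$ whose two components both vanish on $\dot\delta$. For such $\nu$, rational or integral, put $\Ind(\nu)=\pr(\bw\nu)$.

\begin{theorem}[{\cite[Theorem 1.8]{Kiers}}]\label{induction}
$\Ind$ maps $\mathcal{C}(L_\delta\to\wh L_\delta)_\Q$ onto $\cF_{2,\Q}$.
\end{theorem}

As in \cite[\S 11]{Kiers}, the kernel of $\Ind$ is measured on line bundles. Let $\wh\Delta$ and $\Delta(\wh P)$ be the sets of simple roots of $\wh G$ and $\wh L$.

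\begin{proposition}[{\cite[Proposition 1.9]{Kiers}}]\label{kernel}
$\Ind$ factors through the rational $L_\delta$-equivariant Picard group of the flag variety of $\bL$. On that group its kernel has dimension $|I|-|\wh\Delta|+|\Delta(\wh P)|$.
\end{proposition}

\subsection{Generalized Fulton's conjecture}

Let $\iota=(\op{id},\phi_\delta):G/P\to\bG/\bP$. The universal intersection is
$$
\mathcal{X}=\{(g\bB,z)\in M\times G/P:\iota(z)\in g\bX_\bw\},
$$
with its projection $\pi:\mathcal{X}\to M$. Replacing $\bX_\bw$ by the open orbit of its stabilizer in $\bG$ gives a smooth open subset $\mathcal{Y}\subseteq\mathcal{X}$. Let $\mathcal{R}$ be the ramification divisor of $\pi$ on $\mathcal{Y}$, and set $\kappa=(\chi_w-\chi_1,\chi_{\wh w})$.

\begin{theorem}[{\cite[Theorems 1.10, 1.11]{Kiers}}]\label{fulton}
For all $n\ge1$, $\dim H^0(\mathcal{Y},\mathcal{O}(n\mathcal{R}))^G=m_L(n\kappa)=1$.
\end{theorem}

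For diagonal embeddings this is due to Belkale, Kumar and Ressayre \cite{BKR}. It extends Fulton's conjecture on Littlewood--Richardson coefficients, proved in \cite{KTW}.

\subsection{Relation to earlier work}

The argument closest to ours is Ressayre's proof \cite{RessRed} of the reduction rule for multiplicities on a regular face (see \cite{Roth} for tensor products). He uses the curves $Z_\beta$ of Section \ref{orders}, together with local coordinates, to show that invariant sections of a globally generated line bundle have no poles along the boundary. Lemma \ref{order} is an exact form of that estimate, valid for any linearized line bundle on the smooth locus on which $\delta$ has weight zero. What we add is its application to the Jacobian and to the equations of the $D_\alpha$, and the resulting Theorem \ref{compare}.

Several other steps are known, and we reprove them to be self-contained. Lemma \ref{levification} is essentially \cite[Lemma 5]{Ress}. The section $\theta$ comes from \cite{BK}, and our use of Zariski's main theorem follows \cite[Proposition 3.1]{BKR}. Correcting a section by equations of boundary divisors goes back to \cite[\S 4]{Ress}, and the passage from rigidity to extremality is \cite[Lemma 2.1]{Bel}. Section \ref{secformula} condenses the cycle computation of \cite{BKiers,Kiers}, whose equivariant part Kiers attributes to Belkale. The degrees in Lemma \ref{degrees} reflect Chevalley's formula and Ramanathan's formula \cite{Ram} for the canonical class of a Schubert variety. For the branch divisor of $\pi$ when the intersection number is two, see \cite{CR}.

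\subsection{Layout of the paper}

Section \ref{prelims} fixes notation. Sections \ref{orders} and \ref{jacobian} contain the geometry. Theorem \ref{divisors} and the comparison of multiplicities are proved in Section \ref{typeI}, and Theorem \ref{formula} in Section \ref{secformula}. The remaining statements are deduced in Sections \ref{typeII} and \ref{secfulton}. Section \ref{example} gives an example.

\section{Some preliminaries}\label{prelims}

\subsection{Standard facts}

Besides basic properties of cycle classes and degrees, we use the following.
\begin{enumerate}[label=(F\arabic*)]
\item\label{BW} (Borel--Weil.) The map $\lambda\mapsto\cL_\lambda$ identifies the weight lattice with $\op{Pic}^G(M)$, and $\dim H^0(M,\cL_\lambda)^G=m_G(\lambda)$. In particular, if $\cL_\lambda$ has a nowhere vanishing invariant section, then $\lambda=0$. Likewise $m_L$ counts $L$-invariant sections on the flag variety of $\bL$.
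\item\label{Sch} (Schubert varieties; see \cite[Chapters 2, 3]{BrK}.) Schubert varieties are normal. The Schubert divisors of $\bX_\bw$ are the $\bX_{s_\beta\bw}$ with $\beta\in\Gamma$. Let $\bP_\eta$ be the minimal parabolic of a simple root $\eta$, and let $\bu\in\bW^\bP$. The map $\bP_\eta\times_\bB\bX_\bu\to\bG/\bP$ is birational onto $\bX_{s_\eta\bu}$ if $s_\eta\bu$ lies in $\bW^\bP$ and has length $\ell(\bu)+1$. Otherwise its image is $\bX_\bu$.
\item\label{Kl} (Kleiman \cite{Kleiman}.) If $\bX_\bw$ has codimension $\dim G/P$, then for general $g\in\bG$ the set $\iota^{-1}(g\bX_\bw)$ has exactly $\int_{G/P}\iota^*[\bX_\bw]$ points.
\item\label{ZMT} (Zariski's main theorem; see \cite[III.9]{Mum}.) Let $\pi:\mathcal{X}\to M$ be a birational morphism of irreducible projective varieties with $M$ smooth, and let $M'$ be the largest open set over which $\pi$ is an isomorphism. Then $M\setminus M'$ has codimension at least $2$, and $\pi^{-1}(M')$ is the set of smooth points of $\mathcal{X}$ at which $d\pi$ is invertible.
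\item\label{P1} Let a torus act on $\mathbb{P}^1$ with tangent weight $\gamma\ne0$ at $0$. If a linearized line bundle of degree $d$ has fibre weights $a$ at $0$ and $b$ at $\infty$, then $a-b=d\gamma$.
\end{enumerate}

\subsection{The $\bP$-orbits in $M$}

Let $\bU$ be the unipotent radical of $\bP$. Conjugation by $\delta(t)$ contracts $\bU$ to the identity as $t\to0$. Set
$$
x=\bw^{-1}\bB\in M,\qquad C=\bL x,\qquad Y^\circ=\bP x=\bU C,\qquad Y=\overline{Y^\circ}.
$$
The points of $C$ are fixed by $\delta$. Since $\bw\in\bW^\bP$, the stabilizer of $x$ in $\bL$ is $\bB\cap\bL$. So $C$ is the flag variety of $\bL$. The fibre of $\cL_\lambda$ at $x$ has weight $-\bw^{-1}\lambda$, whence
\begin{equation}\label{mL}
\dim H^0(C,\cL_\lambda)^L=m_L(\bw^{-1}\lambda).
\end{equation}

Inversion in $\bG$ matches the $\bP$-orbits in $M$ with the $\bB$-orbits in $\bG/\bP$, preserving codimensions and closure relations. By \ref{Sch}, the prime divisors of $Y$ outside $Y^\circ$ are therefore
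$$
Y_\beta=\overline{\bP x_\beta},\qquad x_\beta=\bw^{-1}s_\beta\bB\qquad(\beta\in\Gamma).
$$
As $Y$ is a Schubert variety, it is normal. Its smooth locus $\Ysm$ is $\bP$-stable, so it contains $Y^\circ$ and every $\bP x_\beta$. Let $\cN$ be the normal bundle of $\Ysm$ in $M$.

Finally, let $\bv\in\bW^\bP$. The normal space in $M$ to the $\bP$-orbit of $\bv^{-1}\bB$, at that point, is $\op{Lie}\bG/(\op{Lie}\bP+\op{Lie}\bv^{-1}\bB\bv)$. Its weights are the $-\gamma$, where $\gamma$ runs over the roots of $\bU$ with $\bv\gamma>0$. The positive roots that $\bv$ keeps positive have sum $\brho+\bv^{-1}\brho$, and they include all positive roots of $\bL$. Hence
\begin{equation}\label{normal}
\text{the determinant of this normal space has $\bT$-weight }-\chi_\bv=-(\brho-2\brho_\bL+\bv^{-1}\brho).
\end{equation}

\section{Orders of vanishing along the boundary}\label{orders}

Say that a $\bP$-linearized line bundle $\cL$ on $\Ysm$ has \emph{weight zero} if $\delta$ acts trivially on its fibre at $x$. Since $\delta$ is central in $\bL$, it then acts trivially on $\cL|_C$. The bundle $\cL_\lambda$ has weight zero exactly when $\lambda(\bw\dot\delta)=0$. Below, $P$ and $L$ act diagonally.

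\begin{lemma}\label{levification}
If $\cL$ has weight zero, then every element of $H^0(Y^\circ,\cL)^P$ is $\bU$-invariant, and restriction gives an isomorphism $H^0(Y^\circ,\cL)^P\simeq H^0(C,\cL)^L$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $P$-invariant section and let $c\in C$. The morphism $h:\bU\to\cL_c$, $h(a)=a^{-1}\sigma(ac)$, satisfies $h(\delta(t)a\delta(t)^{-1})=\delta(t)h(a)=h(a)$. Letting $t\to0$ gives $h(a)=h(1)$. So $\sigma$ is $\bU$-invariant, and it is determined by $\sigma|_C$.

Conversely, extend $\sigma\in H^0(C,\cL)^L$ by $\sigma(ac)=a\sigma(c)$ for $a\in\bU$. This is well defined: $c=\lim_{t\to0}\delta(t)ac$ is determined by $ac$, and the stabilizer of $c$ in $\bU$ is unipotent, so it acts trivially on $\cL_c$. The extension is regular because $\bU\times C\to Y^\circ$ is the quotient map $\bP/(\bB\cap\bL)\to\bP x$. It is invariant under $L\bU\supseteq P$.
\end{proof}

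Fix $\beta\in\Gamma$ and put $\gamma=-\bw^{-1}\beta$. This root is positive because $s_\beta\bw<\bw$, and it is not a root of $\bL$ because $\bw\gamma<0$. So the root subgroup $\bU_\gamma$ lies in $\bU$, and $\gamma(\dot\delta)>0$. Consider the $\bT$-stable curve
$$
Z_\beta=\bU_\gamma x\cup\{x_\beta\}\simeq\mathbb{P}^1.
$$
It lies in $\Ysm$, and its tangent weights are $\gamma$ at $x$ and $-\gamma$ at $x_\beta$. The space $T_{x_\beta}Y_\beta$ is a quotient of $\op{Lie}\bP$, so $\delta$ has no negative weight on it. Therefore
\begin{equation}\label{transverse}
T_{x_\beta}Y=T_{x_\beta}Y_\beta\oplus T_{x_\beta}Z_\beta.
\end{equation}

\begin{lemma}\label{order}
If $\cL$ has weight zero and $0\ne\sigma\in H^0(Y^\circ,\cL)^P$, then $\ord_{Y_\beta}\sigma=\deg\cL|_{Z_\beta}$.
\end{lemma}

\begin{proof}
View $\sigma$ as a rational section on $\Ysm$, and write
$$
\op{div}\sigma=E+\sum_{\beta'\in\Gamma}(\ord_{Y_{\beta'}}\sigma)\,Y_{\beta'},
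$$
where $E$ is the closure of the divisor of zeros in $Y^\circ$. The support of $E$ contains neither $\bP x$ nor $\bP x_\beta$, so for general $p\in\bP$ it avoids both $px$ and $px_\beta$. It is $\bU$-stable by Lemma \ref{levification}, so it also avoids $\bU px=p\bU x$. Hence the complete curve $pZ_\beta$ is disjoint from $E$.

The only point of $pZ_\beta$ outside $Y^\circ$ is $px_\beta$. This point lies on no $Y_{\beta'}$ other than $Y_\beta$, and the curve meets $Y_\beta$ transversally there by (\ref{transverse}). Thus $\ord_{Y_\beta}\sigma=\deg\cL|_{pZ_\beta}=\deg\cL|_{Z_\beta}$.
\end{proof}

\begin{lemma}\label{degrees}
On $Z_\beta$, the bundle $\cL_\lambda$ has degree $\lambda(\beta^\vee)$, and $\det\cN$ has degree $\brho(\beta^\vee)-1$.
\end{lemma}

\begin{proof}
Put $\bv=s_\beta\bw$. We apply \ref{P1} twice. The weights of $\cL_\lambda$ at $x$ and $x_\beta$ differ by
$$
-\bw^{-1}\lambda+\bv^{-1}\lambda=\lambda(\beta^\vee)\gamma.
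$$
By (\ref{normal}), $\det\cN$ has weight $-\chi_\bw$ at $x$. By (\ref{transverse}), $\cN_{x_\beta}$ is the normal space of $Y_\beta$ in $M$ modulo a line of weight $-\gamma$, so its determinant has weight $-\chi_\bv+\gamma$. The difference is
$$
\chi_\bv-\chi_\bw-\gamma=\bv^{-1}\brho-\bw^{-1}\brho-\gamma=(\brho(\beta^\vee)-1)\gamma,
$$
as required.
\end{proof}

\section{The ramification divisor}\label{jacobian}

The fibre of the $G$-map $\mathcal{X}\to G/P$ over $eP$ is $\{g\bB:g^{-1}\bP\in\bX_\bw\}=Y$. So
$$
\mathcal{X}=G\times_PY,\qquad\pi([g,y])=gy.
$$
The fibre of $\pi$ over $g\bB$ is $\iota^{-1}(g\bX_\bw)$. By (\ref{one}) and \ref{Kl} it is a single point for general $g\in\bG$, so $\pi$ is birational.

For $y\in\Ysm$, the differential of $\pi$ at $[e,y]$ is the identity on $T_yY$. It induces on the quotients the map $\mathfrak{g}/\mathfrak{p}\to\cN_y$ given by the action of $\mathfrak{g}$. So the Jacobian of $\pi$ along $\Ysm$ is the determinant of this map, a nonzero section
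$$
\theta\in H^0(\Ysm,\cJ)^P,\qquad\cJ=\det\cN\otimes\det(\mathfrak{g}/\mathfrak{p})^*.
$$
Let $Y'=\{y\in\Ysm:\theta(y)\ne0\}$. By \ref{ZMT} there is an open set $M'\subseteq M$, with complement of codimension at least $2$, such that
\begin{equation}\label{big}
\pi^{-1}(M')=G\times_PY'\xrightarrow{\ \sim\ }M'.
\end{equation}
Consequently, for every $\lambda$, restriction gives isomorphisms
\begin{equation}\label{restrict}
H^0(M,\cL_\lambda)^G\simeq H^0(M',\cL_\lambda)^G\simeq H^0(Y',\cL_\lambda)^P.
\end{equation}

\begin{proposition}\label{ram}
$ $
\begin{enumerate}[label=(\alph*)]
\item $Y'\cap Y^\circ=\bU\cdot(Y'\cap C)$. In particular, $Y'$ meets $C$.
\item $\ord_{Y_\beta}\theta=\brho(\beta^\vee)-1$ for $\beta\in\Gamma$. In particular, $Y'$ meets $Y_\beta$ if and only if $\beta\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bP=P\times\wh P$ act on $\mathfrak{g}/\mathfrak{p}$ through its first factor. Then $\cJ$ is $\bP$-linearized, and its fibre at $x$ has weight $-\chi_\bw+(\chi_1,0)=-\kappa$. Condition (\ref{levi}) says precisely that $\cJ$ has weight zero. So $\theta$ is $\bU$-invariant by Lemma \ref{levification}, which gives (a). Lemmas \ref{order} and \ref{degrees} give the formula in (b). The number $\brho(\beta^\vee)$ is the height of the coroot $\beta^\vee$, and it equals $1$ exactly when $\beta$ is simple.
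\end{proof}

\section{Type I extremal rays}\label{typeI}

\subsection{Proof of Theorem \ref{divisors}(a) and (d)}

Let $\alpha\in I$. The description of $\mathcal{X}$ above, with $\bu$ in place of $\bw$, shows that $D_\alpha=\pi(G\times_PY_\alpha)$. So $D_\alpha$ is closed and irreducible. Since $Y_\alpha$ meets $Y'$, (\ref{big}) shows that $G\times_PY_\alpha\to D_\alpha$ is birational. This proves (a).

Let $f_\alpha\in H^0(M,\cL_{\lambda_\alpha})^G$ be the canonical section. By (\ref{big}) again,
\begin{equation}\label{divf}
\op{div}(f_\alpha|_{Y'})=Y_\alpha\cap Y'.
\end{equation}
In particular, $f_\alpha$ is nonzero at the points of $Y'\cap C$, which exist and are fixed by $\delta$. As $f_\alpha$ is invariant, $\delta$ acts trivially on the fibres there, and hence on $\cL_{\lambda_\alpha}|_C$. So $\lambda_\alpha(\bw\dot\delta)=0$, which proves (d). \qed

\medskip

Lemmas \ref{order} and \ref{degrees} now apply to $f_\alpha$. Comparing them with (\ref{divf}), we get for $\alpha,\alpha'\in I$
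\begin{equation}\label{dual}
\lambda_\alpha(\alpha'^\vee)=\begin{cases}1&\text{if }\alpha'=\alpha,\\0&\text{otherwise.}\end{cases}
\end{equation}
So $\pr$ is a projection onto the space of weights that vanish on all $\alpha^\vee$, $\alpha\in I$, and the $\lambda_\alpha$ form a basis of its kernel. By (d), it preserves the hyperplane $\lambda(\bw\dot\delta)=0$.

\subsection{Comparison of multiplicities}

\begin{theorem}\label{compare}
Let $\lambda$ be a weight, not necessarily dominant, with $\lambda(\bw\dot\delta)=0$.
\begin{enumerate}[label=(\alph*)]
\item $m_G(\lambda)\le m_L(\bw^{-1}\lambda)\le m_G(\pr\lambda)$.
\item If some element of $H^0(C,\cL_\lambda)^L$ has no zero on $Y'\cap C$, then $\pr\lambda=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{mL}) and Lemma \ref{levification}, the middle term in (a) is $\dim H^0(Y^\circ,\cL_\lambda)^P$. The first inequality holds because $G\cdot Y^\circ$ is dense in $M$.

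For $0\ne\sigma\in H^0(Y^\circ,\cL_\lambda)^P$, consider
$$
\sigma'=\sigma\cdot\prod_{\alpha\in I}f_\alpha^{-\lambda(\alpha^\vee)},
$$
a $P$-invariant rational section of $\cL_{\pr\lambda}$ on the smooth variety $Y'$. By (\ref{divf}), it is regular on $Y'\cap Y^\circ$ and has the same zeros there as $\sigma$. By Proposition \ref{ram}(b), the prime divisors of $Y'$ outside $Y^\circ$ are the $Y_\alpha\cap Y'$ with $\alpha\in I$. Along $Y_\alpha$ the section $\sigma$ has order $\lambda(\alpha^\vee)$ by Lemmas \ref{order} and \ref{degrees}, so $\sigma'$ has order $0$. Thus $\sigma'$ is regular on $Y'$, and by (\ref{restrict}) it defines an element of $H^0(M,\cL_{\pr\lambda})^G$. The linear map $\sigma\mapsto\sigma'$ is injective, which proves the second inequality.

Suppose $\sigma$ has no zero on $Y'\cap C$. Being $\bU$-invariant, it has none on $Y'\cap Y^\circ$, by Proposition \ref{ram}(a). So $\sigma'$ has no zero on $Y'$. The corresponding section on $M$ then has no zero on $M'$, and hence none at all, since $M\setminus M'$ contains no divisor. By \ref{BW}, $\pr\lambda=0$.
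\end{proof}

\subsection{Proof of Theorem \ref{divisors}(b) and (c)}

We have $\pr(n\lambda_\alpha)=0$, so Theorem \ref{compare}(a) gives $m_G(n\lambda_\alpha)\le m_G(0)=1$. The section $f_\alpha^n$ gives equality, proving (b).

Suppose $\lambda_\alpha=\lambda'+\lambda''$ with $\lambda',\lambda''\in\mathcal{C}(G\hookrightarrow\wh G)_\Q$. For a suitable $n>0$ there are nonzero invariant sections $f'$ of $\cL_{n\lambda'}$ and $f''$ of $\cL_{n\lambda''}$. By (b), $\op{div}f'+\op{div}f''=nD_\alpha$. As $D_\alpha$ is prime, $\op{div}f'=kD_\alpha$ with $0\le k\le n$. Then $f'/f_\alpha^k$ is an invariant section without zeros or poles, so $n\lambda'=k\lambda_\alpha$ by \ref{BW}. This proves (c). \qed

\section{Formula for type I rays}\label{secformula}

\begin{proof}[Proof of Theorem \ref{formula}]
Let
$$
S=\{(g\bB,z)\in M\times\bG/\bP:z\in g\bX_\bu\}.
$$
This variety is $\bG$-stable, so it is a locally trivial bundle over each factor. After a base change in either factor, its class therefore pulls back to the class of its reduced preimage. Its preimage in $M\times G/P$ is $G\times_PY_\alpha$, which the first projection $p_1$ maps birationally onto $D_\alpha$. Since $f_\alpha$ is invariant, we obtain in $H^2_T(M)$
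\begin{equation}\label{class}
c_1^T(\cL_{\lambda_\alpha})=[D_\alpha]^T=p_{1*}(\op{id}\times\iota)^*[S]^T.
\end{equation}
Here $p_{1*}$ is integration over $G/P$, and it commutes with restriction to smooth $T$-stable subvarieties of $M$.

Restrict (\ref{class}) to the point $e\bB$, over which $S$ has fibre $\bX_\bu$. The result is $\lambda_\alpha|_T=\int_{G/P}\iota^*[\bX_\bu]^T$, which is (b).

Next forget the torus, restrict (\ref{class}) to the line $\bP_\eta/\bB$, and integrate over this line. The left side gives $\lambda_\alpha(\eta^\vee)$. The part of $S$ over the line is $\bP_\eta\times_\bB\bX_\bu$. So the right side gives
$$
\int_{G/P}\iota^*p_{2*}[\bP_\eta\times_\bB\bX_\bu],
$$
where $p_2$ is the projection to $\bG/\bP$. By \ref{Sch}, this pushforward is $[\bX_{s_\eta\bu}]$ in the first case of (a) and is zero otherwise.
\end{proof}

\section{Decomposition, induction and type II rays}\label{typeII}

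\subsection{Proof of Theorem \ref{decomp}}

Addition lands in $\cF$ by Theorem \ref{divisors}(d). It is injective because, by (\ref{dual}), the coefficient of $\lambda_\alpha$ is recovered by evaluating the sum on $\alpha^\vee$.

Let $\lambda\in\cF$, and choose $n>0$ with $m_G(n\lambda)>0$. Theorem \ref{compare}(a) gives $m_G(n\pr\lambda)>0$, so $\pr\lambda\in\cF_2$. The integers $\lambda(\alpha^\vee)$ are nonnegative since $\lambda$ is dominant. Hence $\lambda=\sum_{\alpha\in I}\lambda(\alpha^\vee)\lambda_\alpha+\pr\lambda$ is in the image. The rational statement follows by clearing denominators. \qed

\subsection{Proof of Theorem \ref{induction}}

Let $\nu\in\mathcal{C}(L_\delta\to\wh L_\delta)_\Q$, so that $m_L(n\nu)>0$ for some $n>0$. Theorem \ref{compare}(a) for $\lambda=n\bw\nu$ gives $m_G(n\Ind\nu)>0$. Hence $\Ind\nu\in\cF_{2,\Q}$.

For surjectivity, consider the weights $\epsilon=(\psi|_T,-\psi)$, where $\psi$ is a character of $\wh L$, and let $K$ be their rational span. Adding such an $\epsilon$ to a weight does not change $m_L$. Moreover, $\cL_{\bw\epsilon}|_C$ is the trivial bundle twisted by a character of $\bL$ that is trivial on the diagonal $L$. It therefore has a nowhere vanishing $L$-invariant section, and Theorem \ref{compare}(b) gives
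\begin{equation}\label{K}
\pr(\bw K)=0.
\end{equation}

Now let $\lambda\in\cF_{2,\Q}$. The character $2\wh\rho-2\rho_{\wh L}$ of $\wh L$ is positive on $\dot\delta$, because $\delta$ is nontrivial and $\wh G$ is semisimple. So we can choose $\epsilon\in K$ such that the second component of $\nu=\bw^{-1}\lambda+\epsilon$ vanishes on $\dot\delta$. Since $\lambda(\bw\dot\delta)=0$, the first component does too. For sufficiently divisible $n>0$,
$$
m_L(n\nu)=m_L(n\bw^{-1}\lambda)\ge m_G(n\lambda)>0.
$$
Thus $\nu\in\mathcal{C}(L_\delta\to\wh L_\delta)_\Q$, and $\Ind\nu=\pr\lambda=\lambda$ by (\ref{K}). \qed

\subsection{Proof of Proposition \ref{kernel}}

Let $H$ be the space of rational weights of $\bT$ that vanish on the diagonal $\dot\delta$. Every element of $\op{Pic}^L(C)_\Q$ comes from a rational weight of $\bT$. The weights that give zero are the rational characters of $\bL$ trivial on $L$, that is, the elements of $K$. So $\op{Pic}^{L_\delta}(C)_\Q=H/K$.

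As we have just seen, the domain of $\Ind$ surjects onto $H/K$, and $\nu\mapsto\pr(\bw\nu)$ descends to $H/K$ by (\ref{K}). On $H$, the kernel of this map has the basis $\bw^{-1}\lambda_\alpha$, $\alpha\in I$. On $H/K$ the kernel therefore has dimension $|I|-\dim K$, and $\dim K=|\wh\Delta|-|\Delta(\wh P)|$. \qed

\section{Generalization of Fulton's conjecture}\label{secfulton}

\begin{proof}[Proof of Theorem \ref{fulton}]
The $\bL$-linearized bundles $\cJ|_C$ and $\cL_{\bw\kappa}|_C$ both have weight $-\kappa$ at $x$, so they are isomorphic. The $L$-invariant section $\theta|_C$ has no zero on $Y'\cap C$, by the definition of $Y'$. Hence $\pr(\bw\kappa)=0$ by Theorem \ref{compare}(b). Part (a) of that theorem gives $m_L(n\kappa)\le m_G(0)=1$, and $\theta^n|_C$ gives equality.

The set $\mathcal{Y}$ contains $G\times_PY^\circ$ as a dense open subset, on which $\mathcal{O}(\mathcal{R})=G\times_P\cJ$. By Lemma \ref{levification}, restriction gives
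$$
H^0(\mathcal{Y},\mathcal{O}(n\mathcal{R}))^G\hookrightarrow H^0(Y^\circ,\cJ^{\otimes n})^P\simeq H^0(C,\cJ^{\otimes n})^L\simeq\C.
$$
The space on the left contains the canonical section, so it is one-dimensional.
\end{proof}

\section{An example}\label{example}

Here is a small case in which both kinds of boundary divisor occur. Take $G=\wh G=SL_3$, a regular $\delta$, $w=s_1s_2$ and $\wh w=w_0w=s_1$. Condition (\ref{one}) is Poincar\'e duality, and (\ref{levi}) holds because $\wh w^{-1}\rho=-w^{-1}\rho$.

A point of $M$ is a pair of flags $(p\in l)$, $(\wh p\in\wh l\,)$ in $\mathbb{P}^2$. The two Schubert conditions ask for a flag whose point lies on $l$ and whose line is $\wh l$. So $\mathcal{X}$ parametrizes pairs of flags together with a point $z\in l\cap\wh l$, and $\pi$ is the blow-up of the codimension two locus $l=\wh l$. The set $\Gamma$ has three elements.

\medskip
\begin{center}
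\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
$\beta$ & divisor in $\mathcal{X}$ & image in $M$ & $\brho(\beta^\vee)-1$ & $\lambda_\beta$\\\hline
$\alpha_1$ & $z=p$ & $p\in\wh l$ & $0$ & $(\omega_1,\wh\omega_2)$\\
$\wh\alpha_1$ & $z=\wh p$ & $\wh p\in l$ & $0$ & $(\omega_2,\wh\omega_1)$\\
$\alpha_1+\alpha_2$ & $l=\wh l$ & $l=\wh l$ & $1$ & (contracted)
\end{tabular}
\end{center}
\medskip

The Jacobian of this blow-up vanishes to order one along the exceptional divisor, in agreement with Proposition \ref{ram}(b). The two weights satisfy (\ref{dual}). By Schur's lemma they freely generate $\cF=\{(\mu,-w_0\mu):\mu\text{ dominant}\}$, so Theorem \ref{decomp} holds with $\cF_2=\{0\}$.

\end{document}
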